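# Ghost-free string amplitudes away from the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-ghost theorem guarantees that the four-tachyon amplitudes of the bosonic string have non-negative partial waves for $D\le 26$. We show that the Shapiro–Virasoro amplitude keeps this property, at every level and spin, up to $D=44$. We also study the one-parameter family of open string residues which contains the superstring ($\lambda=1$) and the bosonic string ($\lambda=3$). We prove that its critical dimension is exactly $1+(\lambda+2)^2$ for $0\le\lambda\le2$, and that it grows linearly for large $\lambda$. All steps can be checked by hand.

## 1 Introduction

### 1.1 The critical dimension at four points

The lecture notes of Maccaferri, Marino and Valsesia [1] derive $D=26$ from the nilpotency of the BRST charge and state the no-ghost theorem [2]. They then compute the Veneziano and Shapiro–Virasoro amplitudes and identify their poles with the string spectrum.

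These results are tied together by the residues. Expand a residue in the Gegenbauer polynomials $C^{\nu}_j(x)$, where $x=\cos\theta$ and $\nu=(D-3)/2$. If the exchanged states have positive norm, every coefficient is a sum of squared couplings. We call a polynomial in $x$ **positive in $D$ dimensions** if all these coefficients are non-negative. The no-ghost theorem thus makes all the residues positive for $D\le26$.

The amplitudes themselves do not depend on $D$, and this raises two questions.

- Does the closed string amplitude lose positivity at $D=26$, as the open string one does?
- What replaces the numbers 10 and 26 when the position of the zeros of the residues is varied continuously?

### 1.2 The results: a first look

All the residues we need are built from the polynomials

$$P_n(y)=\prod_{k=1}^n(y-n-1+2k).$$

The Veneziano amplitude has poles at $\alpha's=n-1$, where $\alpha't=(n+3)(x-1)/2$. Up to an overall sign convention, its residue is

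$$\frac{(\alpha't+2)_n}{n!}=\frac{P_n((n+3)x)}{2^n\,n!}.$$

The residue of the Shapiro–Virasoro amplitude at $\alpha's=4(n-1)$ is a positive multiple of the square of this polynomial. For $D>26$ the polynomial itself is not positive at $n=2$, so the usual argument by squaring is not available. Nevertheless we have the following.

*Theorem 1.* **All residues $P_n((n+3)x)^2$ of the Shapiro–Virasoro amplitude are positive for $4\le D\le44$. For $D>57$ the residue with $n=5$ is not.**

For the second question we consider the family

$$R_n^\lambda(x)=P_n((n+\lambda)x),\qquad \lambda\ge0 .$$

Up to positive factors, these are the massive residues of the crossing-symmetric planar amplitude of Cheung, Hillman and Remmen [6]. They reduce to the open superstring residues at $\lambda=1$ and to the Veneziano residues at $\lambda=3$.

*Theorem 2.*

1. **For $4\le D\le17$, all $R_n^\lambda$ are positive if and only if $D\le1+(\lambda+2)^2$.**
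2. **For $\lambda\ge\frac12$ they are all positive if $4\le D\le6\lambda+2$. For $\lambda\ge3$ they are not all positive if $D\ge(6+2\sqrt3)\lambda$.**

Theorem 1 concerns four-point functions only, and does not make the closed string consistent above 26 dimensions. It also leaves the range $44<D\le57$ undecided.

### 1.3 Overview

In section 2 we collect some elementary tools and find the low-level ghosts. In section 3 we treat the closed string, and obtain Theorem 2.2 on the way. In section 4 we prove Theorem 2.1. In section 5 we give an application to arbitrary Regge intercepts.

### 1.4 A short guide to the literature

Direct proofs of positivity begin with Arkani-Hamed, Eberhardt, Huang and Mizera [3]. They reached $D\le6$ for the superstring and $D\le10$ for the bosonic string, and passed to closed strings by squaring. Mansfield [4] settled $(\lambda,D)=(1,10)$ and $(0,5)$. Chen and Yin [5] settled $(3,26)$ with a computer-verified polynomial certificate. To our knowledge, no all-level result above $D=26$ was available for the Shapiro–Virasoro amplitude. The bound $D\le57$ is an elementary low-level computation, and we claim no novelty for it.

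The region allowed for general $\lambda$ was explored in [6] by checking levels up to 30. Numerical studies with a general intercept can be found in [7, 9], and analytic results in [8].

The use of Bessel's equation to obtain a recursion for the partial waves is due to Chen and Yin. In section 4 we use their recursion with general parameters, and also their idea of substituting it into itself. The induction on the spin, the estimates, and the different recursion of section 3 are the new ingredients.

### 1.5 Bibliography

1. C. Maccaferri, F. Marino, B. Valsesia, *Introduction to String Theory*, arXiv:2311.18111.
2. R. C. Brower, Phys. Rev. D 6 (1972) 1655; P. Goddard, C. B. Thorn, Phys. Lett. B 40 (1972) 235.
3. N. Arkani-Hamed, L. Eberhardt, Y.-t. Huang, S. Mizera, *On unitarity of tree-level string amplitudes*, arXiv:2201.11575.
4. G. Mansfield, *Positivity of the Veneziano amplitude in ten dimensions*, arXiv:2502.20372.
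5. Q. Chen, Y. Yin, *Exact all-level positivity of the bosonic Veneziano amplitude*, arXiv:2608.25183.
6. C. Cheung, A. Hillman, G. N. Remmen, *Uniqueness criteria for the Virasoro-Shapiro amplitude*, arXiv:2408.03362.
7. C. Cheung, G. N. Remmen, *Stringy dynamics from an amplitudes bootstrap*, arXiv:2302.12263.
8. G. Mansfield, M. Spradlin, *On unitarity of the hypergeometric amplitude*, arXiv:2409.09561.
9. F. Figueroa, P. Tourkine, *On the unitarity and low energy expansion of the Coon amplitude*, arXiv:2201.12331.
10. *NIST Digital Library of Mathematical Functions*, chapters 10 and 18.
11. T. Kaluza, Math. Z. 28 (1928) 161.
12. I. J. Schoenberg, Duke Math. J. 9 (1942) 96.

## 2 Residues and Partial Waves

Throughout the paper we write

$$d=D-1,\qquad N=n+\lambda,\qquad J=j(j+d-2).$$

### 2.1 Three elementary rules

We use three standard facts about Gegenbauer polynomials [10].

- **Lowering the dimension.** For $0<\nu'\le\nu$, $C_k^\nu$ is a non-negative combination of the $C^{\nu'}_{k-2r}$. Hence positivity survives when $D$ is lowered.
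- **Differentiating.** We have $(C_k^\nu)'=2\sum_{r\ge0}(k-1-2r+\nu)C^\nu_{k-1-2r}$. Hence the spin-$j$ coefficient of a derivative of $f$ is a non-negative combination of the coefficients of $f$ with spin *larger* than $j$.
- **Rescaling.** Since $x(C_k^\nu)'=kC_k^\nu+(C^\nu_{k-1})'$, the operator $x\partial_x$ has a non-negative matrix in the Gegenbauer basis. Exponentiating it, we see that if $f(x)$ is positive then so is $f(\rho x)$ for $\rho\ge1$. In particular, positivity of $R_n^\lambda$ survives when $\lambda$ is raised.

### 2.2 Partial waves from Bessel's equation

The substitution $w=e^{2u}$ gives

$$\operatorname*{Res}_{u=0}\frac{e^{yu}}{\sinh^{n+1}u}=2^n\binom{(y+n-1)/2}{n}=\frac{P_n(y)}{n!}.\tag{2.1}$$

We set $y=Nx$ and use the plane wave expansion [10]. The coefficient of $C_j^\nu(x)$ in $e^{Nxu}$ is

$$G(u)=\frac{(Nu/2)^j}{(\nu)_j}\;{}_0F_1\!\left(;j+\nu+1;\tfrac14N^2u^2\right),$$

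and it obeys

$$G''+\frac{d-1}{u}\,G'-\frac{J}{u^2}\,G=N^2G.\tag{2.2}$$

The spin-$j$ coefficient of $R_n^\lambda/n!$ is therefore

$$\boxed{A_0=\operatorname*{Res}_{u=0}\frac{G(u)}{\sinh^{n+1}u}}\tag{2.3}$$

It vanishes unless $n-j$ is even and non-negative, which we assume from now on.

### 2.3 Where ghosts appear

The monic Gegenbauer polynomial of degree $k$ begins as

$$x^k-\frac{k(k-1)}{2(d+2k-4)}\,x^{k-2}.$$

A polynomial $x^k-c\,x^{k-2}+\cdots$ can thus be positive only if $c\le k(k-1)/[2(d+2k-4)]$.

For $R_n^\lambda$ we have $c=n(n^2-1)/(6N^2)$, and the condition becomes

$$d\le (n+1)+6\lambda+\frac{3(\lambda-1)^2}{n+1},\qquad n\ge2.$$

At $n=2$ this is $d\le(\lambda+2)^2$, the necessary condition in Theorem 2.1. For $\lambda\ge3$, the choice $n+1=\lceil\sqrt3(\lambda-1)\rceil$ gives $D<(6+2\sqrt3)\lambda$, as claimed in Theorem 2.2.

For $P_5(8x)^2$ we have $k=10$ and $c=5/8$, so the condition is $d\le56$. The closed string therefore has a negative spin-8 partial wave at $\alpha'm^2=16$ when $D>57$.

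## 3 The Closed String

### 3.1 A closed string residue is a sum of open string residues

Let us expand the even monic polynomial $P_n(y)^2$ as $\sum_{k=0}^ng_kQ_k(y)$, where $g_n=1$ and

$$Q_k(y)=4^{-k}P_{2k}(2y)=\prod_{i=1}^k\left(y^2-(i-\tfrac12)^2\right).$$

Since $(y-n)P_n(y+1)=(y+n)P_n(y-1)$, the square $P_n^2$ is annihilated by

$$Lg=(y-n)^2g(y+1)-(y+n)^2g(y-1).$$

For $k\ge1$ we have $Q_k(y\pm1)=Q_{k-1}(y)\,[(y\pm k)^2-\frac14]$. This gives, for all $k\ge0$,

$$LQ_k=y\left[k(2n-2k+1)^2Q_{k-1}-4(n-k)Q_k\right].$$

Hence $4(n-k)g_k=(k+1)(2n-2k-1)^2g_{k+1}$, and we find

$$\boxed{P_n(y)^2=\sum_{k=0}^n\binom nk\left[(\tfrac12)_{n-k}\right]^2\,4^{-k}\,P_{2k}(2y)}\tag{3.1}$$

All the weights are positive. At $y=(n+3)x$, the $k$-th term is proportional to $R_{2k}^{\lambda}$ with $\lambda=6+2(n-k)\ge6$. By the rescaling rule, Theorem 1 follows once we know that the family with $\lambda=6$ is positive for $d=43$.

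### 3.2 A recursion in the half-angle variable

We change variable in (2.3) to

$$z=\tanh v,\qquad v=u/2,\qquad \sinh u=\frac{2z}{1-z^2}.$$

Then $A_0=2^{-n}a_n$, where

$$\varphi(z)=(1-z^2)^nG(2v)=\sum_{k=j,\,j+2,\dots}a_kz^k,\qquad a_j>0 .$$

With $T=(1-z^2)\partial_z+2nz$, equation (2.2) becomes

$$T^2\varphi+\frac{d-1}{v}T\varphi-\frac{J}{v^2}\varphi=4N^2\varphi.$$

Write $\sigma=z^2$, $\vartheta=z\partial_z$ and $\varrho=z/v$. Multiplying by $\sigma/(1-\sigma)$ we obtain

$$\Big[(1-\sigma)\vartheta(\vartheta-1)+(4n-2)\sigma\vartheta+2n\sigma+\frac{4n^2\sigma^2-4N^2\sigma}{1-\sigma}+(d-1)\varrho\Big(\vartheta+\frac{2n\sigma}{1-\sigma}\Big)\Big]\varphi=\frac{J\varrho^2}{1-\sigma}\,\varphi.\tag{3.2}$$

The reason for this choice of variable is the sign pattern of $\varrho$. Kaluza's theorem [11] states that the reciprocal of a power series with positive log-convex coefficients has non-positive coefficients after the first. It applies to $v/z=\sum_i\sigma^i/(2i+1)$, so that

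$$\varrho=1-\sum_{i\ge1}r_i\sigma^i,\qquad r_i\ge0,\qquad r_1=\tfrac13,\quad r_2=\tfrac4{45},\quad r_3=\tfrac{44}{945}.$$

Moreover

$$\frac{\varrho^2}{1-\sigma}=\varrho-\vartheta\varrho=1+\sum_{i\ge1}(2i-1)r_i\sigma^i.$$

We now take the coefficient of $z^k$ in (3.2). In terms of

$$h=2n-k+2,\qquad B=4(N^2-n^2)-\tfrac43(d-1)n,$$

the result is

$$\boxed{\big[k(k+d-2)-J\big]\,a_k=\sum_{i\ge1}e_i\,a_{k-2i}}\tag{3.3}$$

with

$$e_1=h^2-\frac{d+2}{3}\,h+B+\frac J3,$$

$$e_i=B+(d-1)\big[2n(r_2+\dots+r_{i-1})+(k-2i)r_i\big]+(2i-1)r_iJ\qquad(i\ge2).$$

The sum $r_2+\dots+r_{i-1}$ is empty for $i=2$. Only terms with $k-2i\ge j$ occur in (3.3), and the bracket on its left is positive for $k>j$.

### 3.3 The critical dimension grows linearly

Take $d=6\lambda+1$. Then $B=4\lambda^2$, so $e_i\ge0$ for $i\ge2$. For $\lambda\ge\frac12$ we also have

$$e_1\ge\left(h-\lambda-\tfrac12\right)^2+3\lambda^2-\lambda-\tfrac14\ge0.$$

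All the $a_k$ are therefore non-negative. Together with section 2.3, this proves Theorem 2.2.

At $\lambda=6$ we have already reached $D=38$. We can go further by allowing two of the $e_i$ to be negative.

### 3.4 Reaching $D=44$

Take $\lambda=6$ and $d=43$, so that $B=144-8n$. We only need $k\le n$, which implies $k\le n\le h-2$. Dropping the non-negative terms in $J$, we find

$$e_1\ge h^2-15h+144-8n\ \ge\ \eta(h):=h^2-23h+160>0,$$

$$e_2\ge144-8n+\tfrac{56}{15}(2n-h-2)\ \ge\ -\tfrac{64}{15}(h-32),$$

$$e_3\ge144-\tfrac8{15}n+\tfrac{88}{45}(k-6)\ \ge\ -\tfrac4{15}(h-536),$$

$$e_i\ge144-8n+84n\cdot\tfrac{128}{945}>0\qquad(i\ge4).$$

In the third line we used $2n=(k-6)+h+4$ and $k\ge6$. The bracket on the left of (3.3) is at most $(h-2)(h+39)$.

We claim that, for $j+2\le k\le n$,

$$a_k\ge\theta(h)\,a_{k-2}>0,\qquad\theta(h)=\frac{\eta(h)}{2(h-2)(h+39)}.$$

*Proof.* We use induction on $k$. Lowering $k$ by two raises $h$ by two, so the inductive hypothesis gives

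$$a_{k-4}\le\frac{a_{k-2}}{\theta(h+2)},\qquad a_{k-6}\le\frac{a_{k-2}}{\theta(h+2)\,\theta(h+4)}.$$

These also hold when the left-hand sides vanish. It is enough to show that the negative terms in (3.3) add up to at most $\frac12\eta(h)\,a_{k-2}$ in absolute value.

For $h\le32$ there are no negative terms. For $h>32$ we use

$$\theta(h+2)\ge\frac{h-19}{2(h+41)},\qquad (h-32)(h+41)\le(2h-45)(h-19).$$

The second inequality is just $(h-46)^2+51\ge0$. Twice the negative contribution of $e_2$ is then at most

$$\tfrac{256}{15}(2h-45)\,a_{k-2}\le(35h-768)\,a_{k-2}.$$

The coefficient $e_3$ can be negative only for $h>536$. There both factors $\theta$ exceed $\frac13$, so twice its contribution is at most $5h\,a_{k-2}$.

Finally,

$$\eta(h)-(35h-768)=(h-29)^2+87$$

is always positive, and it exceeds $5h$ for $h>536$. This proves the claim. ∎

Thus $a_n>0$, and every $R_n^6$ is positive in $D=44$. Equation (3.1) and the rules of section 2.1 give

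$$\boxed{\text{the Shapiro–Virasoro amplitude is ghost-free for }4\le D\le44}$$

which completes the proof of Theorem 1.

## 4 The Open String

By the rules of section 2.1, it is enough to prove Theorem 2.1 on the boundary $d=(\lambda+2)^2$ with $0\le\lambda\le2$. We set

$$p=\lambda+1\in[1,3],\qquad d=(p+1)^2,\qquad q=p(p-1)\le6,$$

$$\mu=n-1,\qquad N=\mu+p,\qquad b=\mu+d-3.$$

### 4.1 A recursion for the derivatives

Let us define

$$A_i=\operatorname*{Res}_{u=0}\frac{u^i\,G(u)}{\sinh^{n+1}u}.$$

By (2.1), this is the spin-$j$ coefficient of $P_n^{(i)}(Nx)/n!$. It vanishes for $i>n-j$.

We fix $n$ and use **downward induction on the spin**. The coefficient with $j=n$ is positive. If $A_0\ge0$ for all spins larger than $j$, the differentiation rule gives $A_2,A_4,\ldots\ge0$ at spin $j$. It then suffices to write $A_0$ as a non-negative combination of these quantities.

Multiply (2.2) by $u^i\sinh^{-\mu}u$, take the residue and integrate by parts. We obtain

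$$\operatorname*{Res}_{u=0}\frac{u^iG}{\sinh^{n+1}u}\Big[\mu(\mu+1)+\mu(d-1-2i)\frac{\sinh2u}{2u}-\big((d-1-i)(i-1)+J\big)\frac{\sinh^2u}{u^2}-(N^2-\mu^2)\sinh^2u\Big]=0.$$

Expanding the bracket, with $\alpha_l=4^l/(2l+2)!$, gives the recursion of [5] for our parameters:

$$\boxed{\Delta_iA_i=\sum_{l\ge1}\alpha_lV_l(i)\,A_{i+2l}}\tag{4.1}$$

Here $\Delta_i=(n-i)(n-i+d-2)-J$ and $V_l(i)=W_l(i)+2J$, where

$$W_l(i)=2\mu(l+1)\big[p(2l-1-p)+2i\big]+p^2(l+1)(2l+1)+2(d-1-i)(i-1).\tag{4.2}$$

For $i=0$, all terms with $l\ge2$ are non-negative because $1\le p\le3$. The remaining one has

$$V_1(0)=-2w,\qquad w=2q(\mu-1)-J.$$

Since $\Delta_0>0$ for $j<n$, we are done if $w\le0$. From now on we assume $w>0$.

### 4.2 Two substitutions

We have

$$\Delta_2=(\mu-1)b-J=w+(\mu-1)(b-2q),\qquad b-2q=\mu+4p-p^2-2>0.$$

So $\Delta_2>0$, which forces $j\le n-4$ and $\mu\ge3$. Define

$$\epsilon=\frac{w}{3\Delta_2},\qquad\epsilon_0=\frac{2q}{3b},\qquad\kappa=\frac7{15}\,\frac b{b-2}.$$

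The quantity $\epsilon$ increases with $w$ and equals $\epsilon_0$ at $J=0$. Also $8q\le3b$, since $b\ge d$ and $5p^2-14p-3\le0$. Hence

$$0<\epsilon\le\epsilon_0\le\tfrac14.$$

We now add the relations (4.1) for $i=0,2,4$ with weights $1,\,-\epsilon,\,\kappa\epsilon^2$. The term in $A_2$ cancels, and we are left with

$$\Delta_0A_0=\sum_{l=2}^{(n-j)/2}E_l\,A_{2l},$$

where

$$45E_2=V_2(0)-\tfrac{15}2\,\epsilon V_1(2)-45\kappa\epsilon^2\Delta_4,$$

$$\frac{E_l}{\alpha_l}=V_l(0)-\epsilon\,x_lV_{l-1}(2)+\kappa\epsilon^2x_lx_{l-1}V_{l-2}(4)\qquad(l\ge3),\tag{4.3}$$

and $x_l=\alpha_{l-1}/\alpha_l=(l+1)(2l+1)/2$.

For $l\ge3$, the coefficient of $2J$ in (4.3) is $1-\epsilon x_l+\kappa\epsilon^2x_lx_{l-1}$. This is non-negative, because $x_l/x_{l-1}\le\frac{28}{15}\le4\kappa$. We may therefore replace $V$ by $W$ when bounding (4.3) from below. It remains to check that every $E_l$ is non-negative.

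### 4.3 The signs

**■ The term $l=2$.** We use

$$V_1(2)=-2w+16\mu+4d-8,\qquad \frac{b}{b-2}\,\Delta_4\le\Delta_2-2b,\qquad 3\epsilon\Delta_2=w.$$

These give

$$45E_2\ge W_2(0)+2J+8\epsilon w-\epsilon(120\mu+30d-60)+42b\epsilon^2.$$

The total coefficient of $J$ is $2-8\epsilon\ge0$. Hence $45E_2\ge g(\epsilon)$, with

$$g(\epsilon)=6\mu p(3-p)+13p^2-4p-\epsilon\big[120\mu+30d-60-16q(\mu-1)\big]+42b\epsilon^2 .$$

On $[0,\epsilon_0]$ we have

$$g'(\epsilon)\le-(120-16q)\mu-(100p-10p^2-30)<0,$$

so the minimum is at $\epsilon_0$. Writing $\xi=\mu-3\ge0$, we find

$$\frac{3b}{p}\,g(\epsilon_0)=18(3-p)\,\xi^2+(14p^3-46p^2-133p+444)\,\xi+45(3-p)^2(p+2).$$

The cubic in the middle decreases on $[1,3]$ and equals $9$ at $p=3$. Therefore $E_2\ge0$.

**■ The term $l=3$.** This term occurs only for $\zeta=\mu-5\ge0$, and then $b-2=\zeta+d$. From (4.2),

$$W_3(0)=p\,[8\zeta(5-p)+196-14p],$$

$$W_2(2)=6\zeta(4-p)(p+1)+U_2,\qquad U_2=116+94p-13p^2,$$

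$$W_1(4)=4\zeta(8-q)+U_1,\qquad U_1=136+32p-8p^2.$$

We must show that

$$F(\epsilon)=W_3(0)-14\epsilon\,W_2(2)+49\,\frac b{b-2}\,\epsilon^2\,W_1(4)$$

is non-negative on $[0,\epsilon_0]$.

This convex function decreases on the whole interval if $14q\,W_1(4)\le3(\zeta+d)W_2(2)$. We check this power by power in $\zeta$.

- The quadratic term appears only on the right, and is non-negative.
- For the linear terms, $56q(8-q)\le896$, whereas $3[U_2+6(p+1)^3(4-p)]\ge3(197+144)=1023$.
- For the constant terms we use $q\le pd/8$. It is then enough that $12U_2-7pU_1=56p^3-380p^2+176p+1392$ be non-negative. This cubic decreases on $[1,3]$ and equals $12$ at $p=3$.

The minimum is thus at $\epsilon_0$, where

$$\frac{9b(b-2)}{p}\,F(\epsilon_0)=72(5-p)\,\zeta^3+c_2\,\zeta^2+c_1\,\zeta+14c_0,$$

with

$$c_2=360p^3-1584p^2+522p+5220,$$

$$c_1=-352p^5+1416p^4+1592p^3-16428p^2+17168p+19896,$$

$$c_0=-43p^5+276p^4-10p^3-2634p^2+4145p+1074.$$

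To bound these polynomials, put $p=1+2\tau$ and expand them in the Bernstein basis $\binom Kk\tau^k(1-\tau)^{K-k}$, where $K$ is the degree. The coefficients, which are exact, are the following.

| | Bernstein coefficients |
|---|---|
| $c_2$ | $4518,\ 3474,\ 1758,\ 2250$ |
| $c_1$ | $23292,\ 20488.8,\ 15015.2,\ 9860,\ 6911.2,\ -4308$ |
| $c_0$ | $2808,\ 2702.4,\ 2021.6,\ 1296.8,\ 1254.4,\ 1440$ |

For $0\le\tau\le1$, each polynomial is at least its smallest coefficient. Our expression is therefore at least $1758\zeta^2-4308\zeta+17561$, which has negative discriminant. Hence $E_3>0$.

**■ The terms $l\ge4$.** Now $\mu\ge7$. Let $H=p(2l-3-p)+4\ge8$ and $\gamma=4-2p$, so that $|\gamma|\le2$. From (4.2),

$$v_0:=\frac{W_l(0)}{2l+2}=\mu(H-\gamma)+p^2\left(l+\tfrac12\right)-\frac{d-1}{l+1},$$

$$v_1:=\frac{W_{l-1}(2)}{2l}=\mu H+p^2\left(l-\tfrac12\right)+\frac{d-3}{l},$$

$$v_2:=\frac{W_{l-2}(4)}{2l-2}=\mu(H+\gamma)+p^2\left(l-\tfrac32\right)+\frac{3(d-5)}{l-1}.$$

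Since $v_0>0$, the quadratic (4.3), with $V$ replaced by $W$, is non-negative for all $\epsilon$ as soon as

$$\frac{v_0v_2}{v_1^2}\ge\frac1{4\kappa}\,\frac{l(2l+1)}{(l-1)(2l-1)}.$$

The right-hand side is largest at $l=4$, where it equals $\frac{45}{49}\left(1-\frac2b\right)$.

The combination $v_0+v_2-2v_1$ depends only on $d$ and $l$. It increases with $d$, and at $d=4$ it is at least $-\frac{21}{10}$. Next, $\frac12(v_2-v_0)-\mu\gamma$ lies between $-p^2-\frac12$ and $0$, while $v_1\ge8\mu+\frac72p^2$. Therefore

$$\tfrac12(v_0+v_2)\ge v_1-\tfrac{21}{20},\qquad\tfrac12|v_2-v_0|\le\tfrac14v_1+\tfrac{13}8.$$

Subtracting the squares, and using $v_1\ge56$, we get $v_0v_2\ge\frac{15}{16}v_1^2-3v_1$. Since $b\le\mu+13\le3\mu$, it follows that

$$\frac{v_0v_2}{v_1^2}\ge\frac{15}{16}-\frac3{8\mu}\ge\frac{45}{49}\left(1-\frac2b\right).$$

All the $E_l$ are non-negative, so $A_0\ge0$ and the induction on the spin closes. Together with the necessary condition of section 2.3, we have obtained

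$$\boxed{D_{\rm crit}(\lambda)=1+(\lambda+2)^2,\qquad0\le\lambda\le2}$$

which proves Theorem 2.1. The endpoints are $D=5$ and $D=17$, and the superstring value $D=10$ lies between them.

## 5 Other Intercepts

The hypergeometric amplitude of [7] depends on the external mass $m^2$ and on a parameter $r$. At $r=0$ it is the Veneziano amplitude with intercept $-m^2$. For $r>-1$, its residue at $s=m^2+n$ is a positive multiple of

$$P_n\big((n-3m^2)\,x+\delta\big),\qquad\delta=1+m^2+2r.$$

Positivity is required for the poles with $n\ge3m^2$, which are not below threshold, and the condition $\delta\ge0$ is known to be necessary [8].

Assume $\delta\ge0$ and $\lambda:=1+2r-2m^2\ge0$, which together imply $r\ge-\frac12$. For $n\ge1$ the residue is then

$$R_n^\lambda(\rho x+1-\rho),\qquad\rho=\frac{n-3m^2}{n+\lambda}\in[0,1].$$

By Schoenberg's theorem [12], a polynomial $f$ is positive in an integer dimension $D$ exactly when $f(e\cdot e')$ is a positive semidefinite kernel on the sphere $S^{D-2}$. Restricting such a kernel on $S^{D-1}$ to the points $(\sqrt\rho\,e,\sqrt{1-\rho})$ shows that $f(\rho x+1-\rho)$ is positive in $D$ dimensions whenever $f$ is positive in $D+1$. Theorem 2 then gives the following.

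*Corollary.* **Let $D\ge4$ be an integer and $1+m^2+2r\ge0$. All residues of the hypergeometric amplitude at or above threshold are positive if**

$$1+2r-2m^2\ \ge\ \begin{cases}\sqrt D-2,& D\le16,\\[2pt] (D-1)/6,& D\ge17.\end{cases}$$

The main positivity theorem of [8] assumes $m^2\le(4-2\lfloor D/2\rfloor)/6$. The corollary instead reaches every mass, provided $r$ is large enough.

Two ranges remain open. The formula $1+(\lambda+2)^2$ also gives the correct value 26 at $\lambda=3$ [2, 5], and we expect it to hold for $2<\lambda<3$, but the estimates of section 4 require $\lambda\le2$. For the Shapiro–Virasoro amplitude, we have shown that the largest ghost-free dimension lies between 44 and 57, but we have not determined it.
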